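\documentclass[10pt]{amsart}
\usepackage[a4paper,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Li}{Li}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\Sh}{\mathcal{Z}}
\newcommand{\Cr}{\mathcal{C}}
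\newcommand{\TAS}{T\!\mathcal{AS}_0}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\oneloop}{\tau_{1\text{-loop}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Step}[1]{\par\smallskip\noindent\textbf{Step #1}\ }

\begin{document}

\title{The asymptotic expansion of the meromorphic 3D-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodgson, Kricker and Siejakowski conjectured that, as $q\to1$, the meromorphic 3D-index of a one-cusped hyperbolic 3-manifold is approximated by a sum over boundary-parabolic representations, with a linear term given by their beta invariant. We disprove this conjecture and prove a replacement. The index always has a complete asymptotic expansion with finitely many frequencies. Under a transversality condition, we compute the leading coefficients from the solutions of Thurston's edge equations with positive real peripheral holonomies. The conjectured formula holds for the knots $4_1$ and $5_2$, with the beta invariant taken in the sense of Gauss summation. Its linear term is wrong for the double cyclic cover of the figure-eight knot complement, and for suitable two-bridge knots it omits arbitrarily many frequencies.
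\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The meromorphic 3D-index of Garoufalidis and Kashaev \cite{GK} is a topological invariant of 3-manifolds with toroidal boundary. It is defined by a state integral on an ideal triangulation, and it assembles the $q$-series of Dimofte, Gaiotto and Gukov \cite{DGG} into a single function. Let $M$ be an oriented hyperbolic 3-manifold of finite volume with one cusp. We write $I_M(\kappa)$ for the value of the invariant at $q=e^{-1/\kappa}$ and trivial peripheral holonomy, and we let $\kappa\to+\infty$.

This limit was first studied by Hodgson, Kricker and Siejakowski \cite{HKS}. Let $\mathcal X^\geo$ be the set of conjugacy classes of irreducible boundary-parabolic $PSL(2,\CC)$ representations with the same obstruction class as the geometric one. Their Main Conjecture \cite[Conjecture~9.1]{HKS} asserts that, if $\mathcal X^\geo$ is finite, then
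\begin{equation}\label{conj}
I_M(\kappa)=d\,\beta(M)\,\kappa+d\sqrt{2\pi\kappa}\sum_{\rho\in\mathcal X^\geo\ \text{non-real}}\tau(\rho)\,e^{i\kappa\Vol(\rho)+i\pi n_\rho/4}+o(1).
\end{equation}
Here $d=|H_1(\hat M;\FF_2)|$, where $\hat M$ is the end compactification. The \emph{beta invariant} $\beta(M)$ is a sum of Mellin--Barnes integrals, and $\tau(\rho)>0$ and $n_\rho\in\ZZ$ come from the Hessian of the volume function. The derivation of \eqref{conj} is heuristic. The theorems of \cite{HKS} concern its coefficients: $\beta$ and $\tau$ are invariant under Pachner moves, and at a geometric solution $\tau$ is a normalisation of the 1-loop invariant $\oneloop$ of Dimofte and Garoufalidis \cite{DG}.

We show that \eqref{conj} is false in general, and we establish the expansion which takes its place. The state integral constrains only the arguments of the peripheral holonomies. Its critical points therefore include solutions of the edge equations which are neither real nor boundary-parabolic, and these contribute as well.

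\subsection{The critical set}
Fix an ideal triangulation $\tri$ of $M$ with $N$ tetrahedra, carrying a peripherally trivial strict angle structure $\alpha$. By a recent theorem of Ge \cite{Ge}, every $M$ has such a triangulation. The state integral runs over the component $\Omega$ of $e^{i\alpha}$ in the space of peripherally trivial circle-valued angle structures, which goes back to Luo \cite{Luo}.

Let $\Sh=(\CC\setminus\{0,1\})^N$ be the space of shapes, with the complete metric $\sum_\square|d\log z(\square)|^2$, the sum being over all quad types. Denote by $X=(X_1,\dots,X_{N-1})$ the log-holonomies around all edges but one, and by $u,v$ those of a peripheral basis $\mu,\lambda$. Put $\Vol(z)=\sum_jD(z_j)$, where $D$ is the Bloch--Wigner function. We define the \emph{defect} and the \emph{critical set} by
\[
\delta(z)=|\Real X(z)|+\dist\bigl(z/|z|,\Omega\bigr),\qquad \Cr=\{z\in\Sh:\delta(z)=0\}.
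\]
Thus $\Cr$ consists of the solutions of the edge equations with $e^u,e^v\in\RR_{>0}$ whose obstruction class, in the sense of \cite{HKS2}, is that of $\Omega$. A sequence in $\Sh$ is \emph{almost critical at level $V$} if $\delta\to0$ and $\Vol\to V$ along it. Its shapes are allowed to degenerate.

\subsection{Existence of the expansion}
Our first theorem needs no non-degeneracy assumption.

\begin{theorem}\label{thm:exist}
There are a finite set $\mathcal F\subset\RR$, a positive integer $k_0$ and constants $c_{V,\varrho,j}$ such that, as $\kappa\to+\infty$,
\[
I_M(\kappa)\sim\sum_{V\in\mathcal F}e^{i\kappa V}A_V(\kappa),\qquad
A_V(\kappa)=\sum_{\varrho\in k_0^{-1}\ZZ,\ \varrho\le N}\ \sum_{j=0}^{2N-2}c_{V,\varrho,j}\,\kappa^{\varrho}\log^j\kappa .
\]
Every $V\in\mathcal F$ is the level of an almost critical sequence.
\end{theorem}

Such an expansion is unique, so the formal series $A_V$ are topological invariants. We set $A_V=0$ for $V\notin\mathcal F$, and call $V$ a \emph{frequency} of $M$ if $A_V\ne0$.

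\subsection{Contributions of arcs and of isolated points}
To compute $A_V$, we need control of the edge equations at infinity as well as on $\Cr$.

\begin{definition}
A level $V$ is \emph{smooth} if, along every almost critical sequence at level $V$, the least singular value of $dX\colon T_z\Sh\to\CC^{N-1}$ has positive lower limit. It is \emph{regular} if, in addition, $\dist(z,\Cr)=O(\delta(z))$ along every such sequence.
\end{definition}

Where $dX$ has full rank, the gluing variety is a complex curve. It carries the following quantities, which do not depend on the peripheral basis (oriented as in Section~\ref{sec:prelim}):
\begin{equation}\label{data}
|\varpi|=\frac{|du|}{2|\oneloop(z,\mu)|},\qquad
\tau(z)=\frac{1}{|\oneloop(z,\mu)|\sqrt{2|\Imag(dv/du)|}},\qquad
n(z)=\sgn\Imag\frac{dv}{du}.
\end{equation}

\begin{theorem}\label{thm:coeff}
Let $V$ be a smooth level. Then $\Cr_V=\{z\in\Cr:\Vol(z)=V\}$ is the disjoint union of a finite set $P_V$ and a 1-manifold $\Gamma_V$ with $\int_{\Gamma_V}|\varpi|<\infty$, and the following hold.
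\begin{enumerate}[(i)]
\item We have $A_V=d\kappa\int_{\Gamma_V}|\varpi|+o(\kappa)$.
\item If $V$ is regular, then $n(z)=\pm1$ on $P_V$ and
\[
A_V=d\kappa\int_{\Gamma_V}|\varpi|+d\sqrt{2\pi\kappa}\sum_{z\in P_V}\tau(z)\,e^{i\pi n(z)/4}+ib_V+O(\kappa^{-1/2}),
\]
where $b_V$ is a real constant which vanishes if $V=0$ or $\Gamma_V=\varnothing$.
\item If $V=0$, the real points of $\Cr$ form a union $\Gamma_\RR$ of components of $\Gamma_0$, and $\beta(\tri)=\int_{\Gamma_\RR}|\varpi|$.
\end{enumerate}
\end{theorem}

In (iii), and from now on, the Mellin--Barnes integrals defining $\beta$ are summed with a Gaussian factor (Section~\ref{sec:MB}). This gives the principal values used in \cite{HKS} whenever those exist. We also show that $\tau(z)$ and $n(z)$ are the coefficients of \cite{HKS} at any non-degenerate critical point without real shapes. This extends \cite[Theorem~7.2]{HKS} beyond the geometric solution, and it answers \cite[Question~5.1]{HKS}: the integer $n_\rho$ is the sign of the imaginary part of the cusp shape.

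\subsection{Examples and counterexamples}
For the two simplest hyperbolic knots there are no extra terms.

\begin{theorem}\label{thm:true}
Formula \eqref{conj} holds, with error $O(\kappa^{-1/2})$, for the complements of $4_1$ and $5_2$. The beta invariant of $4_1$ is zero, and that of $5_2$ is
\[
2\int_{y_0}^\infty\frac{dy}{\sqrt{(y^3-3y^2+2y-1)(y^3+y^2-2y-1)}},
\]
where $y_0$ is the real root of the first factor.
\end{theorem}

The conjecture already fails, at leading order, for a manifold with four tetrahedra.

\begin{theorem}\label{thm:cover}
Let $M$ be the double cyclic cover of the figure-eight knot complement, with the lifted triangulation $\tri$. Then $\mathcal X^\geo$ is finite, $d=1$ and $\beta(\tri)=0$, but
\[
I_M(\kappa)=\frac{8\arccos(-1/8)}{3\sqrt7}\,\kappa+2\tau(z^\geo)\sqrt{2\pi\kappa}\,\cos\Bigl(\kappa\Vol(M)+\frac\pi4\Bigr)+O(\kappa^{-1/2}).
\]
\end{theorem}

It also fails for knots in $S^3$, whatever values are given to its coefficients. Let $K_n$ be the two-bridge knot with Conway form $C(2,1,\dots,1,2)$ having $n$ entries, where $3\nmid n$.

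\begin{theorem}\label{thm:knots}
Fix $k\geq1$ and let $M=S^3\setminus K_n$ with $n$ sufficiently large. Then $\mathcal X^\geo$ is finite, and $M$ has at least $k$ frequencies $V>0$ which are not volumes of boundary-parabolic representations. For each of them, the leading term of $A_V$ is a positive multiple of $e^{i\pi/4}\sqrt\kappa$.
\end{theorem}

\subsection{Related work}
Garoufalidis and Wheeler \cite{GW} made conjectures about a closely related $q$-series, and found numerically that the beta invariant of $5_2$ is a period. Garoufalidis and Kashaev \cite{GK2} explained such identities, in a distributional setting, by a Fourier transform. Our proof of Theorem~\ref{thm:coeff}(iii) uses the same idea. Ming and Wu \cite{MW} proved that the 1-loop invariant is the adjoint Reidemeister torsion at regular characters, which gives \eqref{data} a topological meaning there. Wong \cite{Wong} established the asymptotics of the Kashaev--Luo--Vartanov integral on geometric triangulations, where the same 1-loop coefficient appears. That integral decays exponentially and is governed by one saddle point. Ours oscillates, so every critical point matters, including those at infinity.

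We do not compute $A_V$ at levels which are not smooth, and we do not prove that the principal values of \cite{HKS} converge.

\section{Preliminaries on triangulations and the state integral}\label{sec:prelim}

We follow the conventions of \cite[\S\S2--3]{HKS}. The quads of a tetrahedron are cyclically ordered as $\square,\square',\square''$ and carry the shapes $z$, $z'=1/(1-z)$, $z''=1-1/z$. If $\gamma$ is an edge or a peripheral curve, its log-holonomy is $\sum_\square G(\gamma,\square)\log z(\square)$ with integer coefficients $G(\gamma,\square)$. Its leading-trailing deformation is $l_\gamma(\square)=G(\gamma,\square'')-G(\gamma,\square')$. We write $l_m$ for that of the $m$th edge.

Let $\TAS$ be the space of real vectors $w$ which sum to zero in each tetrahedron and satisfy $\sum_\square G(\gamma,\square)w(\square)=0$ for all edges and peripheral curves $\gamma$. We use three standard facts \cite{NZ,Neumann,FG}.
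\begin{itemize}
\item The vectors $l_1,\dots,l_{N-1}$ form a basis of $\TAS$.
\item The sum $\sum_\square G(\gamma,\square)l_\mu(\square)$ vanishes if $\gamma$ is an edge or $\mu$, and equals $\pm2$ for $\gamma=\lambda$. We orient the basis so that it equals $2$.
\item There is an integer vector $f$ with $\alpha-\pi f\in\TAS$.
\end{itemize}

Choose a quad $\square_j$ in each tetrahedron. Let $L=(l_m(\square_j))$ and $L'=(l_m(\square_j'))$, which are $(N-1)\times N$ matrices, and define row vectors $L_\mu,L'_\mu,L_\lambda,L'_\lambda$ in the same way. Eliminating $z''$ gives
\begin{equation}\label{X}
\Real X=L'\log|z|-L\log|z'|,\qquad dX=L'\,d\log z-L\,d\log z',
\end{equation}
and similarly for $u$ and $v$.

Put $a=\alpha/\pi$ and $\theta_t=\alpha+\sum_mt_ml_m$ for $t\in\mathbb T=(\RR/2\pi\ZZ)^{N-1}$. The map $t\mapsto e^{i\theta_t}$ is a covering $\mathbb T\to\Omega$ of degree $d$ \cite[Proposition~3.4]{HKS}. The index is
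\begin{equation}\label{state}
I_M(\kappa)=\frac1{(2\pi)^{N-1}}\int_{\mathbb T}\prod_\Delta b_\Delta(\theta_t)\,dt,\qquad
b_\Delta(\theta)=c_q\prod_{\square\subset\Delta}G_q\bigl(q^{a(\square)}e^{i\theta(\square)}\bigr),
\end{equation}
where $G_q(x)=(-q/x;q)_\infty/(x;q)_\infty$ and $c_q=(q;q)_\infty^2/(q^2;q^2)_\infty$. It does not depend on $\alpha$, so we may take $a$ rational. As $\Omega$ contains $e^{i\pi f}$, it is invariant under complex conjugation. Hence $I_M(\kappa)$ is real, and $A_{-V}=\overline{A_V}$.

\section{Uniform asymptotics of the Boltzmann weight}

The pointwise expansion of $b_\Delta$ used in \cite{HKS} breaks down when a tetrahedron becomes flat. In this section we replace it by an oscillatory integral which is valid uniformly. The starting point is the Fourier expansion of the weight found in \cite{GK}.

\begin{lemma}\label{lem:fourier}
Let $x,y,w$ lie in the punctured unit disc, with $xyw=-q$. Then
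\[
c_qG_q(x)G_q(y)G_q(w)=R_0(x)+\sum_{m\ge1}(y^m+w^m)R_m(x),\qquad R_m(x)=\frac{(q^{m+2}/x;q^2)_\infty}{(q^mx;q^2)_\infty}.
\]
\end{lemma}
\begin{proof}
By \cite{GK}, or by \cite[Lemma~A.2]{HKS}, the left-hand side is $\sum_{m,e\in\ZZ}I_\Delta(-m,e)(q^2)\,x^ey^m$, where $I_\Delta$ is the tetrahedral index. Its generating function in $e$ is $R_m(x)$ \cite{DGG}, as one sees by multiplying Euler's series for the numerator and the denominator. Comparing factors gives $R_{-m}(x)=(-q/x)^mR_m(x)$, so $y^{-m}R_{-m}=w^mR_m$.
\end{proof}

Consider one tetrahedron, with angles $\theta,\theta',\theta''=\pi-\theta-\theta'$ and exponents $a,a',a''$. For $z=e^{r+i\theta}$ put
\[
\phi=\Imag\Li_2(z)-r\theta',\qquad W(z)=|z|^{a'}|1-z|^{a-1}.
\]
For $0<\theta<2\pi$, the inversion formula for the dilogarithm gives
\begin{equation}\label{inversion}
\phi=\Imag\Li_2(1/\bar z)+r\theta'',\qquad W(z)=|z|^{-a''}|1-1/z|^{a-1}.
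\end{equation}
In particular, $W$ decays exponentially as $r\to\pm\infty$.

\begin{proposition}\label{prop:weight}
There are real-valued real-analytic functions $\psi_0=1,\psi_1,\dots$ on $\CC P^1\setminus\{1\}$ such that
\[
b_\Delta\sim\kappa\sum_{k\ge0}\Bigl(\frac i\kappa\Bigr)^k\int_\RR e^{i\kappa\phi}\,W(z)\,\psi_k(z)\,dr,
\]
uniformly for $\pi/4\le\theta\le7\pi/4$ and $|\theta'|\le9\pi/8$. Truncating after $K$ terms gives an error $O(\kappa^{1-K})$.
\end{proposition}
\begin{proof}
Put $h=-2/\kappa$, and let $B_j$ be the Bernoulli polynomials. For fixed real $c$, the Euler--Maclaurin formula gives
\[
\log(q^cz;q^2)_\infty\sim\sum_{j\ge0}\frac{B_j(c/2)}{j!}\,h^{j-1}\Li_{2-j}(z).
\]
This is uniform on the closed sector $|z|\le1$, $\pi/4\le\arg z\le7\pi/4$, because there every derivative of $s\mapsto\log(1-ze^{-s})$ is uniformly $O(e^{-s})$. Take $z=q^me^{i\theta}$ with $m\ge0$. Since $B_j(1-x)=(-1)^jB_j(x)$,
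\[
\log R_m(q^ae^{i\theta})\sim\sum_{j\ge0}\frac{B_j(a/2)}{j!}\,h^{j-1}\bigl[(-1)^j\Li_{2-j}(\bar z)-\Li_{2-j}(z)\bigr].
\]
The first two terms are $i\kappa\Imag\Li_2(z)$ and $(a-1)\log|1-z|$. For $j\ge2$, the $j$th term is $(i/\kappa)^{j-1}$ times a real function which is analytic on $\CC P^1\setminus\{1\}$. This function is invariant under $z\mapsto1/\bar z$, by the inversion formula for the rational functions $\Li_{2-j}$. Exponentiating these terms defines the $\psi_k$.

Now apply Lemma~\ref{lem:fourier}. The terms with $y^m$ correspond to $r=-m/\kappa$ and, by \eqref{inversion}, those with $w^m$ correspond to $r=m/\kappa$. We obtain
\[
b_\Delta=\sum_{r\in\kappa^{-1}\ZZ}e^{i\kappa\phi}\,W(z)\Bigl(\sum_{k<K}(i/\kappa)^k\psi_k(z)+O(\kappa^{-K})\Bigr).
\]
The remainders add up to $O(\kappa^{1-K})$. Poisson summation turns the other terms into integrals with phases $\phi-2\pi nr$, $n\in\ZZ$. Since $|\Arg z'|\le|\pi-\theta|$, we have
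\begin{equation}\label{dr}
|\partial_r\phi|=|\Arg z'-\theta'|\le 15\pi/8 .
\end{equation}
The higher derivatives of $\phi$ are bounded, and all derivatives of $W\psi_k$ are $O(W)$. Repeated integration by parts therefore shows that the terms with $n\neq0$ have sum $O(\kappa^{-\infty})$.
\end{proof}

\section{Existence of the expansion}\label{sec:exist}

\subsection{The index as an oscillatory integral}
The three angles of a tetrahedron add up to $\pi$, so one of them is at distance at least $\pi/3$ from $2\pi\ZZ$. Hence $\mathbb T$ is covered by finitely many balls $U$ with the following property. For suitable quads $\square_j$, the angles of $\theta_t$ at $\square_j,\square_j'$ have affine lifts $\theta_j(t),\theta'_j(t)$ on $U$ which lie in the range of Proposition~\ref{prop:weight}. Let $\chi_U$ be a subordinate partition of unity. On $\RR^N\times U$ put
\[
z_j=e^{r_j+i\theta_j(t)},\qquad \Phi(r,t)=\sum_j\bigl(\Imag\Li_2(z_j)-r_j\theta'_j(t)\bigr),\qquad W=\prod_jW(z_j).
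\]
Multiplying the expansions of the weights, we get
\begin{equation}\label{osc}
I_M(\kappa)\sim\frac{\kappa^N}{(2\pi)^{N-1}}\sum_U\sum_{k\ge0}\Bigl(\frac i\kappa\Bigr)^k\int_{\RR^N\times U}e^{i\kappa\Phi}\,\chi_U\,W\,\Psi_k\,dr\,dt,
\end{equation}
where the $\Psi_k$ are real polynomials in the $\psi_l(z_j)$ and $\Psi_0=1$. By \eqref{X},
\begin{equation}\label{grad}
\partial_{r_j}\Phi=\Arg z'_j-\theta_j'(t),\qquad \partial_t\Phi=-\Real X(z).
\end{equation}
Thus $\delta(z)=O(|\nabla\Phi|)$. In view of \eqref{dr}, $(r,t)$ is a critical point exactly when $z\in\Cr$ and $z/|z|=e^{i\theta_t}$. The critical value is then $\Vol(z)$, because $D(z)=\Imag\Li_2(z)-\log|z|\Arg z'$. Each point of $\Cr$ arises from $d$ values of $t\in\mathbb T$.

Call a function of $(r,t)$ \emph{tame} if it is bounded together with all its derivatives. Since $z_j$ stays away from $1$, the second derivatives of $\Phi$, the $\Psi_k$ and the first derivatives of $\log W$ are tame. Moreover $W=O(e^{-c|r|})$ for some $c>0$. Integration by parts along $\nabla\Phi/|\nabla\Phi|^2$ yields the following principle.
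\begin{itemize}
\item[$(*)$] If $g$ is tame and $|\nabla\Phi|$ is bounded below on its support, then inserting $g$ in an integral of \eqref{osc} makes that integral $O(\kappa^{-\infty})$.
\end{itemize}

\subsection{Critical points at infinity}
We use Hironaka's theorem \cite{Hironaka} in the following local form. If $F\not\equiv0$ is real-analytic near a point, there is a proper analytic map $\pi$ onto a neighbourhood of that point which is an isomorphism off a null set, and such that $F\circ\pi$ and the Jacobian of $\pi$ are locally monomials times units. We also use the fact \cite[Chapter~7]{AGV} that, for $g\in C_c^\infty(\RR^n)$, $\nu\in\ZZ_{\ge0}^n$ and $\gamma\in\mathbb Q_{>0}^n$, the integral
\begin{equation}\label{model}
\int_{\RR_{>0}^n}e^{\pm i\kappa s^\nu}\prod_is_i^{\gamma_i-1}\,g(s)\,ds
\end{equation}
has an asymptotic expansion in the functions $\kappa^{-\varrho}\log^j\kappa$. Here $0\le j<n$, and the $\varrho\geq0$ are rational with a denominator depending only on $\nu$ and $\gamma$. (The substitution $s_i\mapsto s_i^k$ reduces rational $\gamma$ to integral $\gamma$.)

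\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Fix $U$ and write $S=\Real X$.

\Step{1: Compactification.}
By $(*)$ we may insert a smooth cut-off function of $S$ which is supported in $|S|<1$ and equals $1$ near $0$. Give $[-\infty,\infty]$ the coordinate $e^{-|r|}$ near its ends. Let $\mathcal K$ be the closure, in $[-\infty,\infty]^N\times U\times\RR^{N-1}$, of the set of points $(r,t,S(r,t))$ with $t\in\operatorname{supp}\chi_U$ and $|S|\le1$. It is compact, and both $\nabla\Phi$ and $\Vol$ extend continuously to it. Smooth functions on the ambient space which are compactly supported give tame functions of $(r,t)$.

We use a partition of unity, so it suffices to treat a cut-off $g$ supported near one point $p=(r^0,t^0,S^0)\in\mathcal K$. If $\nabla\Phi(p)\ne0$, then $(*)$ applies. Assume that $\nabla\Phi(p)=0$, and put $V=\Vol(p)$. Then $p$ is the limit of an almost critical sequence at level $V$. We shall show that the integral is $e^{i\kappa V}$ times a finite sum of integrals \eqref{model}.

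\Step{2: Removing the logarithms from the phase.}
Let $E$ be the set of $j$ with $r^0_j=\pm\infty$. Put $x_j=e^{-|r_j|}$ for $j\in E$ and $x_j=r_j-r^0_j$ otherwise. By \eqref{inversion},
\[
\Phi=\Phi_0(x,t)+\sum_{j\in E}|r_j|\,\vartheta_j(t),
\]
where $\Phi_0$ is analytic near $(0,t^0)$, and $\vartheta_j$ is $\theta_j'$ or $\theta_j''$. Each $\vartheta_j$ is affine with integer gradient. The condition $\partial_r\Phi(p)=0$ gives $\vartheta_j(t^0)=0$ for $j\in E$, and $\Phi_0(0,t^0)=V$. Since $\partial_t\Phi=-S$, it follows that
\[
\Phi=\Phi_0(x,t)-(t-t^0)\cdot\bigl(S+\partial_t\Phi_0(x,t)\bigr),\qquad
e^{S_m}=e^{-\partial_{t_m}\Phi_0}\prod_{j\in E}x_j^{\partial_{t_m}\vartheta_j}.
\]
So $\Phi$ is an analytic function of $(x,t,S)$ which equals $V$ at $p$, and each $e^{S_m}$ is a quotient $P_m/Q_m$ of analytic functions of $(x,t)$. The $\Psi_k$ are analytic in $(x,t)$. The measure $W\,dr$ is $\prod_{j\in E}x_j^{c_j-1}\,dx$ times an analytic function, where $c_j\in\{a'_j,a_j''\}$ is positive and rational.

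\Step{3: Resolution.}
Apply Hironaka's theorem at $(0,t^0)$ to the product of those $P_m$, $Q_m$, $P_m-Q_m$ which are not identically zero, obtaining $\pi\colon Y\to\RR^{2N-1}$. Locally on $Y$, one of $P_m\circ\pi$ and $Q_m\circ\pi$ divides the other \cite[Lemma~4.7]{BM}. Hence each $e^{S_m}$ extends to an analytic map $Y\to\RR P^1$. The set $Y_0\subset\pi^{-1}(0,t^0)$ where all these maps equal $1$ is compact. Near $Y_0$ the function $\Phi-V$ is analytic, and it vanishes on $Y_0$. The pull-back of $g$ is smooth, and its support lies in any prescribed neighbourhood of $Y_0$ once that of $g$ is small enough.

At each point of $Y_0$, apply Hironaka's theorem again, to the product of the $x_j$, the Jacobian of $\pi$, and $\Phi-V$ (omitted if it vanishes identically). By compactness, finitely many charts centred over $Y_0$ cover the support of $g$, if that is small enough. In each chart, $\Phi-V$ is zero or, after absorbing a unit into a coordinate, of the form $\pm s^\nu$. The domain $\{x_j>0:j\in E\}$ is a union of orthants. On each of them the measure is $\prod_i|s_i|^{\gamma_i-1}ds$ times an analytic function, with $\gamma_i$ rational, and $\gamma_i>0$ because $W$ is integrable. This gives integrals of type \eqref{model} with $n=2N-1$. The charts do not depend on $k$, so summing over $k$ and $U$ proves the theorem.
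\end{proof}

\section{The Hessian and the 1-loop invariant}

The aim of this section is to find the determinant and the signature of the Hessian of $\Phi$, allowing real and degenerate shapes. Put $\eta_j=z_j/(1-z_j)=d\log z'_j/d\log z_j$, and let $\eta$ be the corresponding diagonal matrix. In the coordinates $\log z_j$ we have
\[
dX=L'-L\eta,\qquad du=L'_\mu-L_\mu\eta,\qquad dv=L'_\lambda-L_\lambda\eta,
\]
and the Hessian of $\Phi$ is the quadratic form
\[
H(r,t)=\Imag(\xi^\top\eta\,\xi)-2t^\top L'r,\qquad \xi=r+iL^\top t .
\]
These formulae make sense for any $\eta\in\CC^N$, and so does the next lemma.

\begin{lemma}\label{lem:hess}
If $H$ is non-degenerate, then $dX$ has rank $N-1$. Whenever $dX$ has rank $N-1$, the forms $du$ and $dv$ do not both vanish on the line $\ker dX$. In that case, replacing $(\mu,\lambda)$ by $(\lambda,-\mu)$ if necessary, assume that $J=\det(dX;du)\ne0$, and let $\sigma=dv/du$ on $\ker dX$.
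\begin{enumerate}[(i)]
\item If $\Imag\sigma\ne0$, then $|\det H|=\frac12|J|^2|\Imag\sigma|$ and $H$ has signature $\sgn\Imag\sigma$.
\item If $\Imag\sigma=0$, then $\ker H$ is a line transverse to the hyperplane $\Real du=0$. On this hyperplane, with the measure $dr\,dt/|\Real du|$, the form $H$ has signature $0$ and determinant $\pm|J|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\ker dX$ has complex dimension at least $2$, it contains $\xi\ne0$ with $\Imag du=\Imag dv=0$. By the description of $\TAS$, we have $(\Imag\xi,\Imag\eta\xi)=(L^\top t,L'^\top t)$ for some real $t$. Then $(\Real\xi,t)\in\ker H$. Similarly, if $dX$, $du$, $dv$ all vanish on some $\xi\neq0$, then $(\xi,\eta\xi)=(L^\top c,L'^\top c)$ for a complex vector $c\ne0$. So $c^\top(L'-L\eta)=0$, and $dX$ is not of full rank. This proves the first two assertions.

Append the rows $L_\mu,L'_\mu$ to $L,L'$ to get square matrices $\hat L,\hat L'$. Let $\hat H$ be the corresponding form in $r$ and $\hat t=(t,t_\mu)$, so that $H$ is its restriction to $t_\mu=0$. We claim that $\hat H$ has signature $0$ and determinant $\pm|J|^2$.

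The matrix $\hat L\hat L'^\top$ is symmetric, by Section~\ref{sec:prelim}. If $\hat L$ is invertible, then $\hat L^{-1}\hat L'$ is symmetric and $\hat H=\Imag\xi^\top(\eta-\hat L^{-1}\hat L')\xi$. The imaginary part of a complex quadratic form $Q$ has signature $0$ and determinant $\pm|\det Q|^2$, so the claim holds. In general, $(\hat L\ \hat L')$ has rank $N$, so $(\hat L+i\hat L')(\hat L-i\hat L')^\top=\hat L\hat L^\top+\hat L'\hat L'^\top$ is invertible. Hence $\hat L+\eps\hat L'$ is invertible for small $\eps\ne0$. We use it in place of $\hat L$ and let $\eps\to0$.

Let $x=(r,\hat t)$ be the vector for which $\hat H(x,\cdot)$ is the coordinate function $t_\mu$. With $\xi=r+i\hat L^\top\hat t$, this means
\[
\Imag\eta\xi=\hat L'^\top\hat t,\qquad\Real dX(\xi)=0,\qquad\Real du(\xi)=-1 .
\]
The first equation says that the angles vary by $\sum_mt_ml_m+t_\mu l_\mu$. Hence $\Imag dX(\xi)=\Imag du(\xi)=0$ and $\Imag dv(\xi)=2t_\mu$. It follows that $\xi\in\ker dX$, that $du(\xi)=-1$, and that
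\begin{equation}\label{xx}
\hat H(x,x)=t_\mu(x)=-\tfrac12\Imag\sigma .
\end{equation}
The hyperplane $t_\mu=0$ is the $\hat H$-orthogonal complement of $x$. Thus $\det H=t_\mu(x)\det\hat H$, and (i) follows.

If $\Imag\sigma=0$, then $x$ spans $\ker H$. Let $e$ be the unit vector in the direction $t_\mu$, so that $\hat H(e,\cdot)=-\Real du$. The plane spanned by $x$ and $e$ has Gram determinant $-1$, and its orthogonal complement is $\{t_\mu=\Real du=0\}$. This gives (ii).
\end{proof}

By definition \cite[Definition~7.1]{HKS}, $2|\oneloop(z,\mu)|=|J|/W_f$, where $W_f$ is $W$ with $a$ replaced by the integer vector $f$. Adding $l_m$ to the exponents multiplies $W$ by $e^{\Real X_m}$. So $W_f=W$ on the gluing variety, and \eqref{data} becomes
\begin{equation}\label{data2}
|\varpi|=\frac{W|du|}{|J|}=\frac{W\,|\bigwedge_jd\log z_j|}{|\bigwedge_mdX_m|},\qquad
\tau(z)=\frac{W}{|\det H|^{1/2}},\qquad n(z)=\text{signature of }H.
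\end{equation}

\begin{proposition}\label{prop:HKS}
Suppose that $z\in\Cr$ has no real shapes and that $z/|z|$ is a non-degenerate critical point of the volume function on $\Omega$. Then the $\tau$-invariant of \cite{HKS} is $\tau(z)$, and their integer $N_+-N_-+\Sigma$ is $n(z)$. If the associated representation is boundary-parabolic and non-trivial on the peripheral subgroup, then $dv/du$ is its cusp shape.
\end{proposition}
\begin{proof}
Here $N_\pm$ count the tetrahedra of each orientation, and $\Sigma$ is the signature of the Hessian $H_{\Vol}$ of the volume function. The block $\partial_r^2\Phi$ is diagonal with entries $\Imag\eta_j=\Imag z_j/|1-z_j|^2$, so it has signature $N_+-N_-$. Eliminating $r$ by $\partial_r\Phi=0$ turns $\Phi$ into the volume function, so the Schur complement of this block is $H_{\Vol}$. Hence $H$ is non-degenerate, with signature $N_+-N_-+\Sigma$.

The invariant of \cite{HKS} is $|\det H_{\Vol}|^{-1/2}\prod_\square|\sin\theta(\square)|^{a(\square)-1/2}$. By the law of sines, each tetrahedron contributes $W(z_j)|\Imag\eta_j|^{-1/2}$ to this product. So the invariant equals $W|\det H|^{-1/2}$.

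Finally, write the images of $\mu,\lambda$ along the gluing curve as upper triangular matrices, with diagonal entries $e^{\pm u/2}$, $e^{\pm v/2}$ and corner entries $b,c$. They commute, so $b\sinh(v/2)=c\sinh(u/2)$. At $u=v=0$ this gives $dv/du=c/b$.
\end{proof}

\begin{lemma}\label{lem:pos}
Suppose that every almost critical sequence at level $V$ has a subsequence converging in $\Sh$ to a point with all $\Imag z_j>0$. Then $V$ is regular, $\Cr_V$ is finite, and $n(z)=1$ on $\Cr_V$.
\end{lemma}
\begin{proof}
At such a limit point, $H_{\Vol}$ is negative definite \cite[Lemma~5.3]{FG}. As in the last proof, $H$ is non-degenerate with signature $N-(N-1)=1$. So $dX$ has full rank and the point is isolated in $\Cr$. A nearby $z$ lies within $O(\delta(z))$ of a point $z(r,t)$ with $|\nabla\Phi(r,t)|=O(\delta(z))$. Non-degeneracy now gives $\dist(z,\Cr)=O(\delta(z))$.
\end{proof}

\section{Computation of the coefficients}

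\subsection{Stationary phase along the critical set}
\begin{proof}[Proof of Theorem~\ref{thm:coeff}(i) and (ii)]\
\Step{1: Localisation.}
By a diagonal argument, there is $c>0$ such that the least singular value of $dX$ is at least $c$ wherever $\delta<c$ and $|\Vol-V|<2c$. If $V$ is regular, we may also assume that $c\dist(z,\Cr)\le\delta(z)$ there. The set $\Cr$ is semialgebraic, so it has finitely many components. The volume is constant on each of them, being a critical value of $\Phi$. After decreasing $c$, the only value of $\Vol$ on $\Cr$ within $2c$ of $V$ is $V$ itself, if there is any.

In the proof of Theorem~\ref{thm:exist}, choose the neighbourhoods of critical points $p\in\mathcal K$ to lie in $|\Vol-V|<c$ if $\Vol(p)=V$, and to have closure disjoint from $\Vol=V$ otherwise. Then $e^{i\kappa V}A_V$ is the expansion of \eqref{osc} with a real tame factor $g$ inserted. This factor is supported in $|\Vol-V|<c$ and equals $1$ near the critical points of volume $V$.

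\Step{2: Reduction to one variable.}
Cut the integrals into pieces, using lattice translates of one bump function of small diameter $\eps$. The pieces on which $|\nabla\Phi|\ge\eps$ contribute $O(\kappa^{-\infty})$ in total, by $(*)$. In each remaining piece, choose a point $p$ with $|\nabla\Phi(p)|<\eps$.

The vectors $\eta(p)$ lie in a compact set on which $dX$ has full rank. By Lemma~\ref{lem:hess}, the Hessian at $p$ has $2N-2$ eigenvalues bounded away from zero, uniformly in $p$. Choose orthogonal coordinates $(s,y)\in\RR\times\RR^{2N-2}$, with $y$ along the corresponding eigenvectors. The third derivatives of $\Phi$ are tame. So, in a box about $p$ whose size is independent of $p$ and of small $\eps$, the equation $\partial_y\Phi=0$ defines a graph $y=y(s)$ with uniformly bounded derivatives.

The function $\varphi(s)=\Phi(s,y(s))$ is analytic. If it is constant, the graph is an arc of critical points. Otherwise the critical points in the box are isolated. This proves the description of $\Cr_V$.

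Now apply stationary phase in $y$, with $s$ as a parameter \cite[Theorems~7.7.5 and~7.7.6]{Hormander}. The contribution of the piece to \eqref{osc} has the expansion
\begin{equation}\label{piece}
\kappa\,e^{i\pi\varsigma/4}\sum_{j\ge0}\Bigl(\frac i\kappa\Bigr)^j\int e^{i\kappa\varphi(s)}g_j(s)\,ds,
\end{equation}
where $\varsigma$ is the signature of $\partial_y^2\Phi$. The $g_j$ are real, and $g_0$ is $W|\det\partial^2_y\Phi|^{-1/2}$ times the cut-off functions. The $g_j$ and the remainder constants are $O(W(p))$, and $\sum_pW(p)<\infty$. So we may sum \eqref{piece} over all pieces.

\Step{3: The smooth case.}
If $\varphi$ is constant, then $\varphi=V$. By Lemma~\ref{lem:hess}(ii) and \eqref{data2}, we have $\varsigma=0$ and $W|\det\partial_y^2\Phi|^{-1/2}ds=|\varpi|$. The leading terms of these pieces add up to $d\kappa\,e^{i\kappa V}\int_{\Gamma_V}|\varpi|$, and the integral converges. Every other piece is $o(\kappa)$ by the Riemann--Lebesgue lemma. Dominated convergence gives (i).

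\Step{4: The regular case.}
As $\mathbb T\to\Omega$ is a covering, regularity implies that $p$ lies within $O(|\nabla\Phi(p)|)$ of a critical point. For small $\eps$, every box therefore contains a critical point. Since $P_V$ is finite, only finitely many pieces have non-constant $\varphi$. The same distance bound shows that isolated critical points are non-degenerate. By ordinary stationary phase and \eqref{data2}, each of the $d$ critical points over $z\in P_V$ contributes
\[
\frac{\kappa^N}{(2\pi)^{N-1}}\Bigl(\frac{2\pi}\kappa\Bigr)^{N-\frac12}\tau(z)\,e^{i\kappa V+i\pi n(z)/4}\bigl(1+O(\kappa^{-1})\bigr).
\]
The pieces with constant $\varphi$ contribute $\kappa e^{i\kappa V}$ times a real series in $i/\kappa$, whose second term gives $ib_V$. Finally, $b_0=0$ because $A_0$ has real coefficients.
\end{proof}

\subsection{The Mellin--Barnes integrals}\label{sec:MB}
Let $\omega\in\Omega$ be $\ZZ_2$-taut, that is, equal to $-1$ on one quad $\square_j$ of each tetrahedron and to $1$ on the other two. With $\mathrm B$ denoting Euler's beta function, put
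\[
\mathcal B_\omega(y)=\prod_j\mathrm B\Bigl(a'_j-i\sum_my_ml_m(\square'_j),\ a''_j-i\sum_my_ml_m(\square''_j)\Bigr),\qquad y\in\RR^{N-1}.
\]
In \cite[\S8]{HKS}, $\beta(\tri)$ is the sum over all such $\omega$ of the principal values $(2\pi)^{1-N}\lim_{R\to\infty}\int_{|y|\le R}\mathcal B_\omega\,dy$. We use instead
\begin{equation}\label{gauss}
\lim_{\eps\to0^+}\frac1{(2\pi)^{N-1}}\int_{\RR^{N-1}}e^{-\eps|y|^2}\mathcal B_\omega(y)\,dy .
\end{equation}
The Gaussian is an average of indicator functions of balls. So \eqref{gauss} equals the principal value whenever the latter exists.

\begin{proof}[Proof of Theorem~\ref{thm:coeff}(iii)]
The real shapes with signs $\omega$ are $z_j=-e^{r_j}$, $r\in\RR^N$. On them $\Vol=0$ and $\delta=|S|$, where $S=\Real X$. Euler's integral $\mathrm B(s',s'')=\int_\RR e^{rs'}(1+e^r)^{-s'-s''}dr$ and \eqref{X} give
\[
\mathcal B_\omega(y)=\int_{\RR^N}e^{-iy\cdot S(r)}\,W\,dr .
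\]
Thus $\mathcal B_\omega$ is the Fourier transform of the finite measure $S_*(W\,dr)$.

Since $0$ is a smooth level, the singular values of $dS$ are bounded below on a set $\{|S|<c\}$. In particular, $S^{-1}(0)$ is a closed 1-submanifold of $\Gamma_0$, hence a union of components. As $dS$ is tame and $W$ decays exponentially, the measure $S_*(W\,dr)$ has a continuous density near $0$. By \eqref{data2}, its value at $0$ is $\int_{S^{-1}(0)}|\varpi|$, and this value is the limit \eqref{gauss}. Summing over $\omega$ finishes the proof.
\end{proof}

\section{The two simplest knots}

In this section we prove Theorem~\ref{thm:true}, using the gluing data in \cite[\S5.3 and \S9.1]{HKS}. For both knots $d=1$, and the non-real part of $\mathcal X^\geo$ is the geometric pair. We pass freely to subsequences, so that all shapes converge in $\CC P^1$. We write $x\approx y$ if $x/y\to1$.

\subsection{Example: the figure-eight knot}
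Here $\Omega$ consists of the structures with angles $(\theta,\pi-2\theta,\theta)$ in both tetrahedra, and $\Real X=\sum_{j=1}^2\log|z_j^2/(1-z_j)|$. Consider an almost critical sequence, and let $\theta\in[-\pi,\pi]$ be the limiting angle. The angles of a shape all have the same sign, so $|\theta|\le\pi/2$.

If $|\theta|=\pi/2$, then $z_j\to0$ and $\Real X\to-\infty$. If $\theta=0$, the limits of the $z_j$ lie in $[1,\infty]$, where $|z^2/(1-z)|\ge4$. Both cases are impossible. In the remaining case $\Real X\to4\log(2\cos\theta)$, so $\theta=\pm\pi/3$. Every almost critical sequence therefore converges to the geometric solution or its conjugate. The level $0$ is vacuously smooth, so $\beta=0$. Lemma~\ref{lem:pos} and Theorems~\ref{thm:exist} and~\ref{thm:coeff} give \eqref{conj}.

\subsection{Example: the knot $5_2$}
Put $y_j=1-z_j$. The edge holonomies are
\[
e^{X_1}=-\frac{y_3}{z_1z_2z_3},\qquad e^{X_2}=\frac{y_1y_2}{y_3^2},
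\]
and $\Omega$ is defined by $\arg e^{X_1}=0$, $\arg y_1=\arg y_2=\arg y_3$ and $\arg z_1=\arg z_2$. Put $y=y_3$ and $m=y_3/y_2$. Where $e^{X_2}=1$ we have $z_1=1-my$, $z_2=1-y/m$ and
\begin{equation}\label{52}
e^{-X_1}=1+(y-1)\Bigl(w(y)-m-\frac1m\Bigr),\qquad w(y)=y+\frac1y-\frac1{y-1}.
\end{equation}

On $\Cr$ we have $m>0$, $z_1/z_2>0$ and $z_1z_2=y/(y-1)$. If $y\notin\RR$, the first two conditions force $m=1$. Then $(1-y)^3=-y$, which gives the geometric pair. If $y<0$, then $z_1z_2>1>y/(y-1)$, and if $0<y<1$, then $z_1z_2<0$; so neither case occurs. On $(1,\infty)$ we have $w'>0$, and $w$ takes all real values. Hence the rest of $\Cr$ is one real arc $\Gamma$, parametrised by $m\in(0,\infty)$. By \eqref{52}, $(X_1,X_2,\log m)$ are local coordinates at each of its points.

Now take an almost critical sequence with no limit in $\Sh$. By symmetry assume that $|y_1|\ge|y_2|$. Suppose first that $y_2\to0$. Then $\arg z_1\to0$ and $z_1\approx-y_3/z_3$. If $y_3\to0$, then $z_1\to0$, so $\arg y_j\to0$ and $\arg z_1\to\pi$, a contradiction. If $y_3\not\to0$, then $y_1\to\infty$, so $\arg y_j\to\pi$. In that case $|z_3|\ge|y_3|$ eventually, and $z_1$ is bounded, again a contradiction.

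So all $y_j$ stay away from $0$. If $y_1$ were bounded, the relation $z_1z_2z_3\approx-y_3$ would keep the sequence in a compact subset of $\Sh$. Hence $y_1,y_3\to\infty$. Then $z_1z_2\to1$, so $z_2\to0$ and all $\arg z_j\to\pi$. The level is $0$. On balls of fixed radius about the points of the sequence, in the coordinates $Z_j=\log(-z_j)$,
\[
X_1=-Z_1-Z_2+o(1),\qquad X_2=Z_1-2Z_3+o(1),\qquad\log m=Z_3+o(1).
\]

Thus, along any almost critical sequence at level $0$, the map $(X_1,X_2,\log m)$ is a uniformly bi-Lipschitz chart on balls of fixed radius. It commutes with complex conjugation, and $\Gamma$ is given in it by $X_1=X_2=\Imag\log m=0$. So $0$ is regular, and $\Cr_0=\Gamma_\RR=\Gamma$. The only other levels are $\pm\Vol(M)$, which are covered by Lemma~\ref{lem:pos}. This proves \eqref{conj}.

To compute $\beta$, take $a=(\frac16,\frac12,\frac13)$ in each tetrahedron. On $\Gamma$ we find $W\prod_j|d\log z_j|=\prod_j|d\log y_j|$. By \eqref{data2} and \eqref{52},
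\[
|\varpi|=\frac{|dy|}{y(y-1)|m-1/m|}=\frac{|dy|}{y(y-1)\sqrt{w(y)^2-4}} .
\]
The arc covers $(y_0,\infty)$ twice, which gives the stated integral. \qed

\section{Counterexamples to the conjecture}

The manifolds in this section are hyperbolic once-punctured torus bundles or two-bridge knot complements. They contain no closed essential surfaces \cite{FH,HT}. A curve of boundary-parabolic characters would produce such a surface, by Culler--Shalen theory for $PSL(2,\CC)$ \cite{BZ}. So $\mathcal X^\geo$ is finite, as the conjecture requires.

\subsection{Example: the double cover of the figure-eight knot complement}
\begin{proof}[Proof of Theorem~\ref{thm:cover}]\
\Step{1: The gluing data.}
The triangulation is the layered one for the monodromy $(RL)^2$ \cite{FH,GF}, and we take $\alpha=\pi/3$. It has tetrahedra $\Delta_k$ and edges $E_k$, $k\in\ZZ/4$. The three quads of $\Delta_k$ face the pairs $(E_{k-1},E_{k+2})$, $(E_k,E_k)$ and $(E_{k+1},E_{k+1})$, and their cyclic order alternates with $k$. We may therefore write their shapes as $\zeta_k^{\pm1},(\zeta_k')^{\pm1},(\zeta_k'')^{\pm1}$, with the sign $(-1)^k$. Put
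\[
h(\zeta)=\frac{(1-\zeta)^2}\zeta,\qquad F_k=h(\zeta_k)\frac{\zeta_{k+1}}{\zeta_{k-1}},\qquad m=\prod_k(1-\zeta_k).
\]
The holonomy around $E_k$ is $(F_kF_{k-1})^{\mp1}$.

The deformation $\sum t_kl_k$ changes $\arg\zeta_k$ by $2(t_{k+1}-t_k)$ and $\arg(1-\zeta_k)$ by $2t_{k+1}-t_{k-1}-t_{k+2}$. These all vanish modulo $2\pi$ only if all $t_k$ agree, so $d=1$. The deformation preserves $\arg F_k=\pi$ and $\arg m=0$. The exponent vectors of the five monomials $F_k,m$ are independent modulo every prime. So these five conditions define a connected 3-torus, which must be $\Omega$. Hence $\Cr$ is given by
\begin{equation}\label{Y}
F_0=F_2=\ell,\qquad F_1=F_3=1/\ell,\qquad \ell<0,
\end{equation}
together with $m>0$.

\Step{2: Solving \eqref{Y}.}
Put $\nu=(1-\zeta_0)(1-\zeta_2)/\ell$ and $\nu'=\ell(1-\zeta_1)(1-\zeta_3)$, so that $m=\nu\nu'$. Multiplying the equations in pairs gives $\zeta_0\zeta_2=\nu^2$ and $\zeta_1\zeta_3=\nu'^2$. Write
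\[
(\zeta_0,\zeta_1,\zeta_2,\zeta_3)=(\nu/s,\ \nu'p,\ \nu s,\ \nu'/p),\qquad S=s+s^{-1},\quad P=p+p^{-1}.
\]
The definitions of $\nu,\nu'$, and the sums and differences of the paired equations, give a system equivalent to \eqref{Y}:
\begin{alignat}{2}
\nu+\nu^{-1}&=S+\ell,&\qquad\nu'+\nu'^{-1}&=P+\ell^{-1},\label{e1}\\
S(S+\ell)-4&=\ell(P^2-2),&P(P+\ell^{-1})-4&=\ell^{-1}(S^2-2),\label{e2}\\
(\nu-\nu^{-1})(s-s^{-1})&=\ell P(p-p^{-1}),&(\nu'-\nu'^{-1})(p-p^{-1})&=-\ell^{-1}S(s-s^{-1}).\label{e3}
\end{alignat}
Equations \eqref{e2} imply $P-2=-\ell(S-2)$. Substituting this back, we find that either $S=P=2$, or
\begin{equation}\label{e4}
S+2+\ell+\ell^2(P+2)=0.
\end{equation}

Suppose that $S=P=2$. By \eqref{e1}, each of $\nu,\nu'$ is negative or is non-real of modulus $1$, and they are not both negative. So $m>0$ forces $\nu'=\bar\nu$ and $\ell=-1$. This is the geometric pair.

Let $\Gamma$ be the set of solutions of \eqref{Y} which satisfy \eqref{e4}. On $\Gamma$, the two linear equations determine $S$ and $P$ as continuous functions of $\ell<0$, and they exclude $(S,P)\in\{\pm2\}^2$. So the linear system \eqref{e3} has a non-zero solution $(s-s^{-1},p-p^{-1})$, and therefore $(\nu-\nu^{-1})(\nu'-\nu'^{-1})=-SP$. With $\gamma_k=(1+\zeta_k)/(1-\zeta_k)$, we compute
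\begin{align}
\det\Bigl(\frac{\partial\log F_k}{\partial\log\zeta_j}\Bigr)
&=\gamma_0\gamma_1\gamma_2\gamma_3+(\gamma_0+\gamma_2)(\gamma_1+\gamma_3)\notag\\
&=(2S+\ell)(2P+\ell^{-1})+4(\nu-\nu^{-1})(\nu'-\nu'^{-1})=4|\ell|+4|\ell|^{-1}-1 ,\label{jac}
\end{align}
using \eqref{e4} in the last step. This is positive, so $\ell\colon\Gamma\to(-\infty,0)$ is a local homeomorphism. It is proper: over a compact interval, $s,p,\nu,\nu'$ and their inverses are bounded, and the definitions of $\nu,\nu'$ keep the $\zeta_k$ away from $1$. Hence it is a covering.

At $\ell=-1$ we get $S=P=-3/2$. The system then has exactly four solutions, namely $s=(-3\pm i\sqrt7)/4$ with
\[
(\nu,\nu',p)=(-2,-\tfrac12,s^{-1})\quad\text{or}\quad(-\tfrac12,-2,s).
\]
So $\Gamma$ consists of four arcs. The involution $\zeta_k\mapsto\bar\zeta_{k+2}$ of this covering fixes the four points just found, and so it fixes $\Gamma$ pointwise. It follows that $m>0$ and $\Vol=0$ on $\Gamma$. No point of $\Gamma$ is real, since it would have $s^2=p^2=1$. Thus $\Cr$ is the union of the geometric pair and four non-real arcs of volume zero.

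\Step{3: Behaviour at infinity.}
Along an almost critical sequence, put $\ell=-|F_0|$. Then
\[
h(\zeta_0)\approx\frac{\ell\zeta_3}{\zeta_1},\qquad h(\zeta_2)\approx\frac{\ell\zeta_1}{\zeta_3},\qquad
h(\zeta_1)\approx\frac{\zeta_0}{\ell\zeta_2},\qquad h(\zeta_3)\approx\frac{\zeta_2}{\ell\zeta_0},
\]
and the argument of $\prod\zeta_k=m^2/\prod F_k$ tends to $0$. We may use the symmetries $\zeta_k\mapsto\zeta_{k+1}$ and $\zeta_k\mapsto1/\zeta_{-k}$. So we assume that $|\ell|\le1$, and that $\ell$ and all $\zeta_k$ converge in $\CC P^1$.

Suppose that $h(\zeta_0)$ or $h(\zeta_2)$ tends to $\infty$; by symmetry, let $\zeta_0\to0$. Since $h(\zeta_0)h(\zeta_2)\approx\ell^2$, we get $\zeta_2\to1$. Also $\zeta_1\approx\ell\zeta_0\zeta_3$ and $h(\zeta_3)\approx1/(\ell\zeta_0)\to\infty$. If $\zeta_3\to\infty$, then $\zeta_1\to1$ and $\prod\zeta_k\approx1/\ell<0$, which is impossible. If $\zeta_3\to0$, then $\zeta_1\approx\ell^2\zeta_0^2$, and the relation for $h(\zeta_1)$ gives $\ell\zeta_0^3\approx1$, which is also impossible.

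So $h(\zeta_0)$ and $h(\zeta_2)$ are bounded, and $|h(\zeta_1)|\asymp|h(\zeta_3)|\asymp|\ell|^{-1}$. If $\ell\not\to0$, the sequence converges in $\Sh$. If $\ell\to0$, then $|\zeta_1|$ and $|\zeta_3|$ are comparable to $|\ell|^{\pm1}$. The two signs agree, since otherwise $h(\zeta_0)$ or $h(\zeta_2)$ would be unbounded. Therefore $\zeta_0,\zeta_2\to1$, and the level is $0$. On balls of fixed radius, up to errors $o(1)$,
\[
\log F_0=2\log(1-\zeta_0)+\log\frac{\zeta_1}{\zeta_3},\qquad\log F_2=2\log(1-\zeta_2)-\log\frac{\zeta_1}{\zeta_3},
\]
while $\log F_1=\pm\log\zeta_1$ and $\log F_3=\pm\log\zeta_3$.

Together with \eqref{jac}, this shows that $(\log F_k)_k$ is a uniformly bi-Lipschitz chart on balls of fixed radius, along any almost critical sequence at level $0$. So $0$ is smooth, and there is an exact solution of \eqref{Y} within distance $O(\delta)$. This solution eventually lies on $\Gamma$. That is clear if the sequence converges in $\Sh$. If $\ell\to0$, a solution with $S=P=2$ would have $\nu\to1$ and $\nu'<0$, so that $\arg m\to\pi$. Hence $0$ is regular.

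\Step{4: The coefficients.}
There are no real points in $\Cr$, so $\beta(\tri)=0$. On $\Gamma$ we have $W=\prod_k|h(\zeta_k)|^{-1/3}=1$. By \eqref{data2} and \eqref{jac},
\[
\int_\Gamma|\varpi|=4\int_0^\infty\frac{dx}{4x^2-x+4}=\frac{8}{3\sqrt7}\arccos\Bigl(-\frac18\Bigr).
\]
The only other levels are $\pm\Vol(M)$, where Lemma~\ref{lem:pos} applies. Theorems~\ref{thm:exist} and~\ref{thm:coeff} complete the proof.
\end{proof}

\subsection{Manifolds with a long cusp}
Let $v_3=1.0149\ldots$ be the volume of the regular ideal tetrahedron. Above the level $(N-1)v_3$ no tetrahedron can degenerate, and the expansion is easy to control. For a cross-section of the cusp, write $\operatorname{Area}$ for its area and $\operatorname{len}(\mu)$ for the length of $\mu$.

\begin{proposition}\label{prop:long}
For all $\eps>0$ and $k\geq1$ there is $R>0$ with the following property. Suppose that $M$ has an ideal triangulation with $N$ tetrahedra and a slope $\mu$ such that
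\[
\Vol(M)\ge(N-1)v_3+\eps,\qquad \operatorname{Area}/\operatorname{len}(\mu)^2\ge R.
\]
Then the open interval $\bigl((N-1)v_3,\Vol(M)\bigr)$ contains at least $k$ frequencies $V$, each with $A_V$ asymptotic to a positive multiple of $e^{i\pi/4}\sqrt\kappa$. It contains no volume of a boundary-parabolic representation.
\end{proposition}
\begin{proof}\
\Step{1: Boundary-parabolic representations.}
The volume of a representation is the sum of the signed volumes of the straightened tetrahedra, with degenerate ones counted as zero \cite{Fr}. If it exceeds $(N-1)v_3$, all the tetrahedra are positively oriented. The $N$ angle sums around the edges are then positive multiples of $2\pi$ with total $2\pi N$, so each equals $2\pi$. If the representation is boundary-parabolic, the resulting hyperbolic structure is complete, and the volume is $\Vol(M)$. This proves the last assertion.

It also shows that the triangulation is geometric, and that each tetrahedron has volume at least $\eps$. Let $\alpha$ be the geometric angle structure.

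\Step{2: Levels above $(N-1)v_3$.}
Along an almost critical sequence at such a level $V$, the numbers $D(z_j)$ are eventually bounded below by a positive constant. So Lemma~\ref{lem:pos} applies, and $A_V\sim d\sqrt{2\pi\kappa}\,e^{i\pi/4}\sum_{z\in\Cr_V}\tau(z)$ to leading order. All the terms are positive. It remains to find $k$ levels in the interval with $\Cr_V\ne\varnothing$.

\Step{3: A deformation of small energy.}
At the geometric solution, $\Imag\sigma=\operatorname{Area}/\operatorname{len}(\mu)^2$ \cite{NZ}. Let $x=(r,\hat t)$ be the vector in \eqref{xx}, and put
\[
w=\frac{2\pi k}{t_\mu}\Bigl(\sum_mt_ml_m+t_\mu l_\mu\Bigr)\in2\pi k\,l_\mu+\TAS .
\]
Since $x$ is $\hat H$-orthogonal to the $r$-directions, the second derivative of the volume function at $\alpha$ along $w$ is $(2\pi k/t_\mu)^2\hat H(x,x)=-8\pi^2k^2/\Imag\sigma$. The first derivative vanishes, because $\alpha$ is the unique maximum point of the volume among all angle structures \cite{FG}.

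The angle triples of volume at least $\eps/2$ form a compact subset of the open triangle. On it, minus the Hessian of the volume of a tetrahedron lies between $c$ and $C$ times the Euclidean form, where $c,C>0$ depend only on $\eps$. Hence $|w|^2\le8\pi^2k^2/(cR)$. For $R$ large in terms of $\eps$ and $k$, every tetrahedron stays in this compact set along the segment from $\alpha$ to $\alpha+w$, and
\[
\Vol(\alpha+w)\ge\Vol(M)-\tfrac12C|w|^2>(N-1)v_3 .
\]

\Step{4: The extra critical points.}
For $0\le s\le k$, let $V(s)$ be the maximum of the volume over the non-negative angle structures in $\alpha+2\pi s\,l_\mu+\TAS$. The function $V(s)$ is concave and has a strict maximum at $s=0$, so it is strictly decreasing. By Step~3, $V(k)>(N-1)v_3$. Each maximum is therefore attained at a strict angle structure $\theta$, which is a critical point along $\TAS$. The corresponding shapes satisfy $\Real X=0$. If $s$ is an integer, then $e^{i\theta}\in\Omega$, because $l_\mu$ is an integer vector. Thus $\Cr_V\neq\varnothing$ for $V=V(1),\dots,V(k)$.
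\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
The standard diagram of $K_n$ has $n+2$ crossings and $n$ twist regions. The Sakuma--Weeks triangulation of $M$ has $N=2n-2$ tetrahedra, and Futer proved that $\Vol(M)>2nv_3-2.7066$; see \cite[Appendix~A and Theorem~B.3]{GF}. So $\Vol(M)>(N-1)v_3+0.33$. This comparison was used by Ishikawa and Nemoto \cite{IN} to find the complexity of these manifolds.

The area of the maximal cusp grows linearly with $n$ \cite[Theorem~4.8]{FKP}, while the meridian has length at most $6$ \cite{Agol,Lackenby}. Proposition~\ref{prop:long} therefore applies for all large $n$.
\end{proof}

The only frequencies in \eqref{conj} are $0$ and the volumes of boundary-parabolic representations. By uniqueness of the expansion, \eqref{conj} is false for these knots, even if its error term is weakened to $o(\sqrt\kappa)$.

\subsection{A remaining question}
When $\Vol(M)>(N-1)v_3$, Steps~1 and~2 above, together with the maximality of $\alpha$, show that $\Vol(M)$ is the largest frequency. Its leading coefficient is then the one predicted in \cite{HKS}. In general, an almost critical sequence need not approach actual solutions of the edge equations, and our method does not decide whether such a sequence contributes.

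\begin{question}
Is $\Vol(M)$ the largest frequency of every one-cusped hyperbolic 3-manifold? Is every frequency a limit of volumes of representations of $\pi_1(M)$?
\end{question}

\end{document}
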